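# All separable solutions of the Knizhnik–Zamolodchikov equation in the SL(2,R) WZNW model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find every solution of the Knizhnik–Zamolodchikov equations of the SL(2,R) WZNW model that is a finite sum of products of a function of the isospin coordinates and a function of the world-sheet coordinates. The classification holds for any number of points, all complex spins and every level $k\neq2$, and it includes fields with a non-diagonal Casimir. Three explicit families generate all such solutions. For ordinary primaries the logarithmic cells have rank at most two, and no logarithm of the isospin coordinates occurs when all spins have $\mathrm{Re}\,j\ge\frac12$. At spin zero the known logarithmic solutions are completed by a new one containing the Rogers dilogarithm.

## 1 Introduction

The SL(2,R) WZNW model describes strings on $AdS_3$ and also appears in two-dimensional gravity and in disordered systems. Its correlation functions obey the Knizhnik–Zamolodchikov (KZ) equation [1]. For a compact group the four-point equation is a finite system of ordinary differential equations. For SL(2,R) each field carries an isospin coordinate $x$ [2], the equation is a partial differential equation, and closed-form solutions are scarce.

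Logarithmic solutions are of special interest because they signal logarithmic operators [3]. Kogan and Tsvelik [4] found one for four fields of spin zero. Nichols and Sanjay [5] used the ansatz $X(x)+Z(z)$, multiplied by powers, to find logarithmic four-point solutions with spins $(j,j,0,0)$ and some with $\sum j_a=1$. They observed that all their examples involve a spin outside the range $\frac12<j<\frac{k-1}2$ of [6], and they left fields with a non-diagonal Casimir for later study.

Lewis [7] and Giribet and Simeone [8] then analysed logarithms in the leading terms of conformal blocks. Fields with a non-diagonal Casimir were introduced in [7,9], where their two- and three-point functions were studied. Solutions polynomial in $x$ have long been known for finite-dimensional representations and under a charge conservation condition [2,10,11,12]. These works construct solutions. We know of none that proves such a list complete.

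Here we replace the ansatz of [5] by an arbitrary finite sum of products and solve the resulting problem completely, for $n$ points and arbitrary spins. The tools are the classical duality between $sl(2)$ and $so(2n)$ [13], Gelfand's hypergeometric system [14] and the standard method of characteristic varieties. The main new step is Lemma 1 of Appendix A, which reduces the problem to graphs whose edges meet pairwise.

Sections 2 and 3 set up the equations. Section 4 lists the solutions, and Section 5 draws the consequences for the operator product expansion (OPE). The proofs are in the appendices.

## 2 Correlation functions

We consider chiral functions of $n\ge4$ fields and write $\mathbb N=\{0,1,2,\dots\}$. It is convenient to use homogeneous coordinates $u_a=(u_a^1,u_a^2)=t_a(x_a,1)$ and the fields $t^{-2j}\phi_j(x,z)$. With $\partial_{aA}=\partial/\partial u_a^A$, define

$$
\begin{aligned}
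p_{ab}&=u_a^1u_b^2-u_a^2u_b^1=t_at_b\,x_{ab}, &\qquad \Box_{ab}&=\partial_{a1}\partial_{b2}-\partial_{a2}\partial_{b1},\\
E_{ab}&=\textstyle\sum_A u_a^A\partial_{bA}, & D&=\tfrac12\textstyle\sum_aE_{aa}.
\end{aligned}\tag{1}
$$

All of these commute with the global $sl(2)$.

Fix a point $u^0$ at which all $p_{ab}\ne0$. Let $\mathcal O$ be the ring of holomorphic germs at $u^0$ annihilated by the global $sl(2)$. Let $\mathcal R\subset\mathcal O$ be the ring of polynomials in the $p_{ab}$.

We say that $f\in\mathcal O$ has *spins* $j_a$, or *weight* $\lambda_a=-2j_a$, if

$$
(E_{aa}-\lambda_a)^Kf=0\qquad\text{for all } a \text{ and some } K. \tag{2}
$$

Its *degree* is $d=\frac12\sum\lambda_a=-\sum j_a$.

The case $K=1$ describes *ordinary* primaries. For $K>1$ the function is a polynomial in the $\ln t_a$. Its coefficients are the correlators of the fields $\partial_j^r\phi_j$, which form the affine Jordan cells of [7,9].

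## 3 The Knizhnik–Zamolodchikov Equation

With $\kappa=k-2\neq0$, the equations are

$$
\kappa\,\frac{\partial F}{\partial z_a}=\sum_{b\ne a}\frac{\Omega_{ab}F}{z_{ab}},\qquad \Omega_{ab}=p_{ab}\Box_{ab}-\tfrac12E_{aa}E_{bb}. \tag{3}
$$

On ordinary primaries, with $\partial_a=\partial/\partial x_a$,

$$
\Omega_{ab}=x_{ab}^2\partial_a\partial_b-2x_{ab}(j_b\partial_a-j_a\partial_b)-2j_aj_b. \tag{4}
$$

For $n=4$, in terms of the cross ratios $x$ and $z$, this gives the equation of [5]:

$$
\kappa\,\partial_zF=\Big[\frac{\mathcal P}{z}+\frac{\mathcal Q}{z-1}\Big]F,\qquad \mathcal P=\Omega_{12},\quad \mathcal Q=\Omega_{23}. \tag{5}
$$

We call a local solution with spins $j_a$ *separable* if

$$
F=\sum_{r=1}^Nf_r(u)\,Z_r(z),\qquad f_r\in\mathcal O, \tag{6}
$$

for some finite $N$ and holomorphic $Z_r$. All the exact solutions of [4,5] are separable.

Let $\mathcal A$ be the algebra of differential operators in $u$, with polynomial coefficients, that commute with $sl(2)$ and with all $E_{aa}$. It contains the $\Omega_{ab}$. Put

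$$
\mathcal N=\{f\in\mathcal O:\ \dim\mathcal Af<\infty\}.
$$

Let $\mathcal N(j)$ be its subspace with spins $j_a$, and $\mathcal M(j)\subset\mathcal N(j)$ the subspace of ordinary functions.

**Proposition 1.** *Fix a point $z^0$ with distinct coordinates. At every level $k\ne2$, the map $F\mapsto F(\cdot,z^0)$ is a bijection from the separable solutions with spins $j_a$ onto $\mathcal N(j)$.*

This needs proof because the span of the $f_r$ in (6) need not be stable under the $\Omega_{ab}$. Once $f\in\mathcal N(j)$ is given, the $z$ dependence follows from (3), which is a finite Fuchsian system on $\mathcal Af$.

## 4 Solutions of the KZ equation

### 4.1 Exact solutions

We need three families of functions.

- **Stars.** For a chosen point $a$ and arbitrary exponents, $\ \prod_{b\ne a}p_{ab}^{\alpha_b}$.
- **Triangles.** For three chosen points and arbitrary exponents, $\ p_{ab}^{\alpha}\,p_{ac}^{\beta}\,p_{bc}^{\gamma}$.
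- **Euler integrals.** For $1\le b\le n-2$,
$$
I_b(\alpha)=\int_{\gamma_b}\prod_{a=1}^n(u_a^1-y\,u_a^2)^{\alpha_a}\,dy,\qquad\sum_a\alpha_a=-2. \tag{7}
$$
Here $\gamma_b$ is the Pochhammer double loop around $x_b$ and $x_{b+1}$, transported from a configuration with ordered real $x_a$. These are Lauricella functions, entire in $\alpha$.

A *seed* is one of these functions, or a derivative of any order with respect to its free exponents.

**Theorem 1.** *The space $\mathcal N$ consists exactly of the finite sums of seeds multiplied by polynomials in the $p_{ab}$.*

With Proposition 1, this gives all separable solutions. No genericity assumption is made on the spins or the level.

Reading off the weights of the three families gives an existence criterion.

**Corollary 1.** *A non-zero separable solution with spins $j_a$ exists if and only if one of the following holds:*

- **(A)** $\ 1-\sum_aj_a\in\mathbb N$ *(Euler integrals);*
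- **(B)** $\ j_a-\sum_{b\ne a}j_b\in\mathbb N$ *for some $a$ (stars);*
- **(C)** $\ -2j_a\in\mathbb N$ *for at least $n-3$ values of $a$ (triangles).*

*In each case there is also an ordinary solution.*

The last statement holds because the commuting, locally nilpotent operators $E_{aa}-\lambda_a$ have a common kernel.

The simplest members of the star and Euler families are

$$
F=\prod_{b>1}p_{1b}^{\alpha_b}\,z_{1b}^{\alpha_b(2+\sum\alpha)/2\kappa}\prod_{1<b<c}z_{bc}^{-\alpha_b\alpha_c/2\kappa},
\qquad
F=I_b(\alpha)\prod_{a<c}z_{ac}^{-\alpha_a\alpha_c/2\kappa}. \tag{8}
$$

The solutions of [5] with $\sum j_a=1$ are degenerate four-point cases of the second formula.

### 4.2 Ordinary primaries

Each derivative of a seed introduces a logarithm, and usually also a Jordan cell. For ordinary primaries the Jordan cells must cancel between different terms, which is a strong restriction.

**Theorem 2.** *The space $\mathcal M(j)$ is always finite dimensional. If (A) fails, it is spanned by the following functions with spins $j_a$:*

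- *polynomial multiples of undifferentiated stars and triangles;*
- *the functions*
$$
p_{ab}^{\,s}\,R\;\ln\frac{p_{al}\,p_{bm}}{p_{am}\,p_{bl}},\qquad R\in\mathcal R,\quad s\in\mathbb C,\quad a,b,l,m\text{ distinct}. \tag{9}
$$

*In that case logarithms of the $x_{ab}$ occur if and only if there is a pair $a,b$ such that (B) holds for both $a$ and $b$, and $-2j_l\in\mathbb N$ for all $l\neq a,b$.*

The solutions of [5] with spins $(j,j,0,0)$ are the case $n=4$, $R=1$ of (9).

### 4.3 Spin zero

At $j_a=0$ the three families meet, and a function appears that the ansatz of [4,5] cannot reach. Let

$$
L(x)=\mathrm{Li}_2(x)+\tfrac12\ln x\,\ln(1-x)
$$

be the Rogers dilogarithm. Then

$$
F=L(x)+\frac{\ln x\,\ln(1-z)-\ln z\,\ln(1-x)}{2\kappa}-\frac{L(z)}{\kappa^2} \tag{10}
$$

solves (5). To check this, note that $\mathcal P=-x^2\partial_x(1-x)\partial_x$ and $\mathcal Q=-(1-x)^2\partial_x\,x\,\partial_x$ at spin zero. Hence

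$$
\begin{aligned}
\mathcal PL&=-\tfrac12\ln(1-x), & \mathcal P\ln x&=1, & \mathcal P\ln(1-x)&=0,\\
\mathcal QL&=\tfrac12\ln x, & \mathcal Q\ln x&=0, & \mathcal Q\ln(1-x)&=1,
\end{aligned}\tag{11}
$$

and both sides of (5) equal

$$
\frac1{2z}\Big[\frac{\ln(1-z)}\kappa-\ln(1-x)\Big]+\frac1{2(z-1)}\Big[\ln x-\frac{\ln z}\kappa\Big].
$$

**Theorem 3.** *For $n$ ordinary fields of spin zero, the separable solutions form a space of dimension*
$$
1+\frac{n(n-3)}2+\binom{n-1}3 .
$$
*It is spanned by:*

- *the constants;*
- *the functions $\sum_{a<b}c_{ab}\,(\ln x_{ab}+\kappa^{-1}\ln z_{ab})$, where $c_{ab}=c_{ba}$ and $\sum_{b\ne a}c_{ab}=0$;*
- *the functions (10) formed from the points $a,b,c,n$, with $a<b<c<n$.*

The relative sign of $\ln x$ and $\ln z$ is fixed by (11). It is opposite to the sign printed in [4,5].

## 5 Structure of the OPE

As $z_1\to z_2$, the operator $\Omega_{12}/\kappa$ acts as $L_0-h_1-h_2$ on the leading fields in the OPE. Its Jordan blocks therefore give Virasoro logarithmic cells, while powers of $\ln x_{12}$ give Kac–Moody cells.

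If the external fields are allowed to lie in Jordan cells, every power of the logarithm occurs. For example, the $r$-th derivative in $\alpha_2$ of the first solution in (8) contains $\ln^rx_{12}$ and, generically, $\ln^rz_{12}$. For ordinary primaries, the logarithmic pairs found in [5] are the largest cells possible.

**Theorem 4.** *Let $f\in\mathcal M(j)$, for any spins.*

1. *Near a generic point of $x_a=x_b$, on any sheet,*
$$
f=\sum_sx_{ab}^s\,(f_s+g_s\ln x_{ab}),
$$
*where $s$ runs over finitely many progressions $s_0+\mathbb N$. The logarithm is absent unless $\sum_cj_c-2j_a-2j_b\in\mathbb Z$.*
2. *The Jordan blocks of $\Omega_{ab}$ on $\mathcal M(j)$ have size at most two.*

Suppose that no two eigenvalues of $\Omega_{ab}/\kappa$ differ by a non-zero integer, which excludes only countably many levels. Then the monodromy in $z_{ab}$ is conjugate to $e^{2\pi i\Omega_{ab}/\kappa}$, so $\ln z_{ab}$ also appears at most to the first power.

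We can now explain the observation of [5] about the range of spins.

**Corollary 2.** *Consider ordinary separable solutions with $\mathrm{Re}\,j_a>0$ for all $a$.*

- *Logarithms of the $x_{ab}$ occur if and only if $\sum j_a=1$ and $j_a+j_b=\frac12$ for some pair.*
- *If all $\mathrm{Re}\,j_a\ge\frac12$, they never occur. Solutions then exist only if $m=j_a-\sum_{b\ne a}j_b\in\mathbb N$ for some $a$, and they form a space of dimension $\binom{m+n-3}{n-3}$.*

## 6 Conclusions and Discussion

The logarithmic solutions of [4,5] belong to a class that can be described completely. For any number of points it is generated by stars, triangles and Euler integrals. It contains logarithms of every order when the Casimir is not diagonal, and a dilogarithm already for ordinary fields of spin zero.

The classification concerns chiral, separable solutions. Generic conformal blocks are not separable, so Corollary 2 does not conflict with the logarithms discussed in [7,8]. We have not imposed single-valuedness on left-right combinations. Finally, in case (A) Theorem 1 determines $\mathcal M(j)$ as the kernel of the operators $E_{aa}-\lambda_a$ on an explicit space, but we give a closed formula for its dimension only at $j_a=0$.

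## Appendix A: Invariant differential operators

### A.1 Proof of Proposition 1

Filter $\mathcal A$ by order. Then $\mathrm{gr}\,\mathcal A$ is the finitely generated ring of polynomials in $(u,\xi)$ invariant under $SL(2)\times(\mathbb C^*)^n$. Such polynomials are functions of the $2\times2$ matrices $m_a=u_a\otimes\xi_a$. The symbols of $E_{aa}$ and $\Omega_{ab}$ are

$$
e_a=\mathrm{tr}\,m_a,\qquad \omega_{ab}=\tfrac12e_ae_b-\mathrm{tr}\,m_am_b .
$$

Suppose all these symbols vanish at a point. Then the $m_a$ are nilpotent and pairwise orthogonal under the trace form, so they are multiples of one nilpotent matrix. The group $SL(2)$ can scale that matrix to zero, so all invariants of positive degree vanish. Thus the only common zero of the $e_a$ and $\omega_{ab}$ in $\mathrm{Spec}\,\mathrm{gr}\,\mathcal A$ is the origin.

Let $F$ be a separable solution and $W$ the finite-dimensional span of its values $F(\cdot,z)$. Filter $\mathcal AW$ by order. Then $\mathrm{gr}\,\mathcal AW$ is generated by $W$ over $\mathrm{gr}\,\mathcal A$. Take a point in its support, and let $\varphi$ be the map of $W$ onto the non-zero fibre at that point.

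By (2), $e_a=0$ at this point. Since $\partial F/\partial z_a\in W$, equation (3) gives

$$
\Big(\sum_{b\ne a}\frac{\omega_{ab}}{z_{ab}}\Big)\,\varphi(F(\cdot,z))=0 .
$$

The second factor is holomorphic in $z$ and not identically zero. Hence all $\omega_{ab}=0$. The support is therefore the origin, and $\dim\mathcal AW<\infty$.

Conversely, for $f\in\mathcal N(j)$, equations (3) are a flat system on the finite-dimensional space $\mathcal Af$. They have a unique solution with initial value $f$, and it is separable. ∎

We record two further facts.

- By the same argument, any finite-dimensional subspace of $\mathcal O$ stable under all $\Omega_{ab}$ and $E_{aa}$ lies in $\mathcal N$.
- The space $\mathcal N$ is stable under $p_{ab}$, $\Box_{ab}$ and $E_{ab}$. Indeed, the $sl(2)$-invariant operators that shift the weight by a fixed amount form a finitely generated right $\mathcal A$-module, by Hilbert's finiteness theorem applied to their symbols.

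### A.2 Identities

On $\mathcal O$ the operator $\sum_cu_c^B\partial_{cA}$ equals $D\delta^B_A$. Now

$$
p_{ac}\Box_{bc}=\sum_{A,B}u_a^Au_c^B\,(\partial_{bA}\partial_{cB}-\partial_{bB}\partial_{cA}).
$$

Summed over $c$, the two terms give $E_{ab}(2D-1)$ and $E_{ab}(D-2)$. We obtain the Capelli-type identities

$$
\sum_cp_{ac}\Box_{bc}=(D+1)E_{ab},\qquad\sum_{a<b}p_{ab}\Box_{ab}=D(D+1). \tag{12}
$$

The first holds also for $a=b$, and the second follows by summing that case.

Elements of $\mathcal O$ are germs in the coordinates $q=p_{12}$, $v_l=p_{1l}$, $w_l=p_{2l}$, where $3\le l\le n$. The remaining brackets are given by $q\,p_{lm}=v_lw_m-v_mw_l$. The chain rule gives

$$
E_{1l}=-q\,\partial_{w_l},\qquad E_{2l}=q\,\partial_{v_l},\qquad q\,\Box_{12}=\theta(\theta+1+N)+\mathcal K, \tag{13}
$$

where

$$
\theta=q\partial_q,\qquad N=\sum_l(v_l\partial_{v_l}+w_l\partial_{w_l}),\qquad\mathcal K=\sum_{l,m}(v_lw_m-v_mw_l)\,\partial_{v_l}\partial_{w_m}.
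$$

### A.3 Disjoint pairs

We regard a pair $e=ab$ as an edge of the complete graph on $n$ points.

**Lemma 1.** *If $f\in\mathcal N$ and the edges $e,e'$ are disjoint, then $(\Box_e\Box_{e'})^Kf=0$ for $K\ge\dim\mathcal Af$.*

*Proof.* Take $e=12$ and $e'=34$. The $K+1$ functions

$$
(p_{12}p_{34})^r(p_{13}p_{24})^{K-r}\,(\Box_{12}\Box_{34})^Kf,\qquad 0\le r\le K,
$$

lie in $\mathcal Af$, so they are linearly dependent. The cross ratio $p_{12}p_{34}/p_{13}p_{24}$ is not constant and $\mathcal O$ has no zero divisors. Hence their common factor vanishes. ∎

A non-empty set of pairwise intersecting edges either has a common vertex or is a triangle. We call such a set *admissible*. This dichotomy is the origin of the first two families.

## Appendix B: Proof of Theorem 1

### B.1 The seeds belong to $\mathcal N$

For a star or a triangle, $\Box_e$ gives zero when $p_e$ is not one of the factors. When it is a factor, (13) shows that $p_e\Box_e$ acts as a scalar polynomial in the exponents. The Euler integrals are annihilated by every $\Box_{ab}$, since their integrands are.

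So each undifferentiated seed is a joint eigenfunction of the $\Omega_{ab}$ and $E_{aa}$. Its derivatives up to a given order span a finite-dimensional stable space. By A.1, all seeds and their polynomial multiples lie in $\mathcal N$.

It remains to prove the converse. It suffices to treat functions of definite weight.

### B.2 Stars and triangles

For an admissible set $\sigma$, let $\mathcal E_\sigma$ be the span of the functions

$$
R\prod_{e\in\sigma}p_e^{\alpha_e}\ln^{r_e}p_e,\qquad R\in\mathcal R .
$$

Label the points so that $12\in\sigma$, and so that $\sigma$ either has common vertex $1$ or is the triangle $123$. The edges of $\sigma$ are then among the coordinates $q,v_l,w_l$. The space $\mathcal E_\sigma$ consists of polynomials in the other coordinates, whose coefficients are sums of products of powers and logarithms of the coordinates in $\sigma$.

**Lemma 2.**

(a) *For $e\notin\sigma$, the operator $\Box_e$ is locally nilpotent on $\mathcal E_\sigma$.*

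(b) *Let $f\in\mathcal N$ have degree $d\notin\mathbb N-1$. If a power of every $\Box_e$ with $e\notin\sigma$ annihilates $f$, then $f\in\mathcal E_\sigma$.*

(c) *For $e\in\sigma$, $\ \Box_e\mathcal E_\sigma=\mathcal E_\sigma$.*

*Proof.* (a) The operator $\Box_e$ annihilates the product of powers and logarithms. It has constant coefficients in $u$, so its repeated commutators with a polynomial eventually vanish.

(b) Suppose all $K$-fold products of the $\Box_{lc}$ with $c\ne1$ annihilate $f$. We claim that $E_{1l}^Kf=0$. These $\Box_{lc}$ commute with $E_{1l}$, so (12) gives

$$
(D+1)E_{1l}^Kf=\sum_{c\ne1}p_{1c}\,E_{1l}^{K-1}\,\Box_{lc}f .
$$

The right side vanishes by induction on $K$, since $\Box_{lc}f$ has degree $d-1\notin\mathbb N-1$. As $D+1$ is invertible in degree $d$, the claim follows. The same holds with $1$ replaced by $2$.

If $2l\notin\sigma$, then no edge $lc$ with $c\neq1$ lies in $\sigma$. By the claim and (13), $f$ is polynomial in $w_l$. If $1l\notin\sigma$, then no edge through $l$ lies in $\sigma$, and $f$ is polynomial in $v_l$.

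The coefficients of this polynomial depend only on the $p_e$ with $e\in\sigma$, and they satisfy equations of the form (2). The weights of these $p_e$ are linearly independent. So the coefficients are sums of products of powers and logarithms.

(c) We may label the points so that $e=12$. Multiplication by $q$ is invertible on $\mathcal E_\sigma$, so it is enough to show that $q\Box_{12}$ is onto.

Write $\mathcal E_\sigma=\mathrm{span}\{q^\alpha\ln^rq\}\otimes Y$, where $Y$ consists of functions of $v$ and $w$. On $Y\subset\mathcal N$ we have $N=E_{11}+E_{22}$ and $\mathcal K=q\Box_{12}$. Hence $Y$ is a union of finite-dimensional subspaces $Y_0$ stable under both.

On $q^\alpha\,\mathbb C[\ln q]\otimes Y_0$, the operator $q\Box_{12}$ in (13) is a matrix polynomial in $\partial/\partial\ln q$ with monic determinant. A non-zero polynomial in $\partial/\partial\ln q$ is onto on $\mathbb C[\ln q]$. Multiplying by the adjugate matrix shows that $q\Box_{12}$ is onto. ∎

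Put $\Box_\sigma=\prod_{e\in\sigma}\Box_e$. For $f\in\mathcal N$, let $\Sigma(f)$ be the collection of non-empty sets of edges $\sigma$ such that no power of $\Box_\sigma$ annihilates $f$. It is closed under passing to non-empty subsets. By Lemma 1 its members are admissible.

Let $\sigma$ be maximal in $\Sigma(f)$. For large $K$, the function $\Box_\sigma^Kf$ has degree outside $\mathbb N-1$. By maximality it is annihilated by a power of each $\Box_e$ with $e\notin\sigma$. By (b) and (c),

$$
\Box_\sigma^Kf=\Box_\sigma^Kg
$$

for some $g\in\mathcal E_\sigma$ with the same weight as $f$. By (a), $\Sigma(f-g)\subset\Sigma(f)\setminus\{\sigma\}$. Repeating this step gives

$$
f=\sum_{\sigma\in\Sigma(f)}f_\sigma+f_0,\qquad f_\sigma\in\mathcal E_\sigma, \tag{14}
$$

where a power of every $\Box_e$ annihilates $f_0$. We call such a function *polyharmonic*.

A polyharmonic function of degree $d\notin\mathbb N-1$ is zero. This follows from the second identity in (12) by induction on the order of nilpotency, because $D(D+1)$ is invertible in the degrees $d,d-1,d-2,\dots$. Theorem 1 is thus proved when (A) fails.

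### B.3 Euler integrals

Let $\mathcal H$ be the span of the functions $h\in\mathcal O$ of definite weight with $\Box_{ab}h=0$ for all $a,b$ and $(D+1)h=0$. This is Gelfand's system [14], with Jordan cells allowed.

**Lemma 3.** *The space $\mathcal H$ is spanned by the Euler seeds. Moreover $E_{1n}\mathcal H=\mathcal H$.*

*Proof.* Use $SL(2)$ to set $u_n=(1,0)$. For $b,c<n$ the equations become

$$
x_{bc}\partial_b\partial_ch=(E_{bb}\partial_c-E_{cc}\partial_b)h,\qquad\sum_b\partial_bh=0,\qquad\sum_bx_b\partial_bh=\Big(1+\sum_bE_{bb}\Big)h. \tag{15}
$$

They express every derivative of $h$ through the functions $\varphi(E)B_ih$. Here $\varphi$ is a polynomial in $E_{11},\dots,E_{n-1,n-1}$, and $B_i$ runs over the $n-2$ operators $1,\partial_3,\dots,\partial_{n-1}$.

Let $\mathcal D$ be the space of functionals given by finite combinations of derivatives in $\alpha_1,\dots,\alpha_{n-1}$ at $\alpha=\lambda$. By the previous paragraph, the map

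$$
h\ \longmapsto\ \big(\varphi\mapsto(\varphi(E)B_ih)(u^0)\big)_i
$$

embeds the weight $\lambda$ part of $\mathcal H$ in $\mathcal D^{n-2}$. On the functions $\sum_b\delta_bI_b$, with $\delta_b\in\mathcal D$, it acts as multiplication by the matrix $M_{ib}(\alpha)=(B_iI_b)(u^0)$.

Multiplication by a non-zero holomorphic germ is onto on $\mathcal D$, being the transpose of an injective map of formal power series. So the Euler seeds fill $\mathcal D^{n-2}$, and hence span, provided that $\det M\not\equiv0$.

This determinant is non-zero wherever the $I_b$ are linearly independent. For ordered real $x_a$ and small non-zero $\alpha_1,\dots,\alpha_{n-1}$, each $I_b$ is a non-zero multiple of the integral from $x_b$ to $x_{b+1}$. At $\alpha_1=\dots=\alpha_{n-1}=0$ these line integrals equal $x_{b+1}-x_b$, which are independent. So they remain independent nearby, and independence is preserved by analytic continuation in $u$.

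Finally, $E_{1n}I_b(\alpha)=\alpha_nI_b(\alpha')$, where $\alpha'$ has $\alpha_1$ raised and $\alpha_n$ lowered by one. Multiplication by $\alpha_n$ is onto on $\mathcal D$, which gives the second statement. ∎

### B.4 The polyharmonic remainder

Let $f$ be polyharmonic of weight $\lambda$ and degree $d\in\mathbb N-1$. We use induction on $n$, and for fixed $n$ on $d$. For $n=3$, every function of definite weight is a sum of triangle seeds.

*Case $d=-1$.* The functions $\Box_{ab}f$ are polyharmonic of degree $-2$, so they vanish. Then (12) gives $(D+1)f=0$. Thus $f\in\mathcal H$.

*Case $d\ge0$ and $\lambda_a\ne0$ for some $a$.* Put $f'=((D+1)E_{aa})^{-1}f$. By (12), $f=\sum_cp_{ac}\Box_{ac}f'$. Each $\Box_{ac}f'$ is polyharmonic of degree $d-1$, so the induction applies.

*Case $\lambda=0$.* Here $\Box_{ab}f\in\mathcal H$. Let $\mathcal R_1$ be the span of the $p_{ab}$. Since $D=0$ on $\mathcal R_1\mathcal H$, identity (12) gives $E_{1n}f\in\mathcal R_1\mathcal H$.

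The operator $E_{1n}$ is onto on $\mathcal R_1\mathcal H$. To see this, take $p\in\mathcal R_1$ and $h=E_{1n}^2h'$ with $h'\in\mathcal H$, using Lemma 3. Since $E_{1n}^2p=0$,

$$
p\,h=E_{1n}\big(p\,E_{1n}h'-(E_{1n}p)\,h'\big).
$$

After subtracting a weight zero element of $\mathcal R_1\mathcal H$, we may therefore assume that $E_{1n}f=0$. The function $f$ is still polyharmonic, and it now depends on $u_n$ only through $v_n=p_{1n}$.

On such functions $\Box_{cn}=E_{1c}\,\partial_{v_n}$ for $3\le c<n$. Any product of two $\Box$ operators annihilates $f$, so $E_{1c}^2\,\partial_{v_n}^2f=0$. By (13), $\partial_{v_n}^2f$ is polynomial in the $w_l$. Having definite weight, it lies in $\mathcal E_\sigma$, where $\sigma$ is the set of all edges through $1$.

Integrate twice in $v_n$. This gives a weight zero function $g\in\mathcal E_\sigma$, independent of $w_n$, with $\partial_{v_n}^2(f-g)=0$. A term linear in $v_n$ would have $\lambda_n=1$, so $f-g$ is independent of $u_n$. It belongs to the space $\mathcal N$ for $n-1$ points, and the induction on $n$ applies. By Lemma 3, Euler seeds for $n-1$ points are combinations of those for $n$ points.

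This completes the proof of Theorem 1. ∎

## Appendix C: Ordinary primaries

### C.1 Proof of Theorem 2

By Theorem 1, $\mathcal N(j)$ is a finite sum of images of spaces like $\mathcal D$. Each of these is dual to a ring of formal power series, and so is an Artinian module over $\mathbb C[E_{11},\dots,E_{nn}]$. Thus $\mathcal N(j)$ is Artinian, and the common kernel $\mathcal M(j)$ of the $E_{aa}-\lambda_a$ is finite dimensional.

Suppose (A) fails, and let $f\in\mathcal M(j)$. By (14), $f$ is a polynomial in the $\ell_e=\ln p_e$ with logarithm-free coefficients. These coefficients are unique, as the monodromies around the divisors $p_e=0$ show.

Put $\xi_e=\partial/\partial\ell_e$. The condition that $f$ be ordinary reads $\sum_b\xi_{ab}f=0$ for every $a$. Also $\xi_e\xi_{e'}f=0$ for disjoint edges. Hence

$$
\xi_{ab}(\xi_{ac}+\xi_{bc})f=0
$$

for distinct $a,b,c$. The three such equations for one triangle force $\xi_{ab}\xi_{ac}f=0$, and then $\xi_{ab}^2f=0$ as well. Therefore

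$$
f=g_0+\sum_eg_e\,\ell_e,\qquad\sum_bg_{ab}=0,\qquad g_e\in\sum_{\sigma\ni e}\mathcal E_\sigma, \tag{16}
$$

where $g_0$ is a sum of logarithm-free star and triangle terms.

Apply a high power of $\Box_{12}\Box_{13}$ to the $g_e$. By Lemma 2(a), only $g_{1b}$ and $g_{23}$ can survive. The sum rule in (16) at a point $l\ge4$ removes $g_{1l}$. The sum rules at $1,2,3$ then remove $g_{12}$, $g_{13}$ and $g_{23}$.

The same holds for any two adjacent edges, so $\Sigma(g_e)$ contains only single edges. By (14), $g_e=\sum_{ab}g_e^{ab}$ with $g_e^{ab}\in\mathcal E_{\{ab\}}$, and we may take these terms logarithm-free. Non-zero polyharmonic functions do not exist in this degree. So this sum is direct, and $g_e^{ab}=0$ when $e$ is disjoint from $ab$.

The sum rules now give

$$
g_{bl}^{ab}=-g_{al}^{ab},\qquad g_{ab}^{ab}=0,\qquad\sum_{l\neq a,b}g_{al}^{ab}=0 .
$$

Thus the logarithmic part of $f$ is a combination of the functions (9). Conversely, (9) is ordinary and is a difference of star terms centred at $a$ and $b$.

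Finally, a prefactor $p_{ab}^sR$ is a power of $p_{ab}$ times a polynomial in the $p_{al}$ and $p_{bl}$. This polynomial has degree $\lambda_l$ in $u_l$, degree $d-\lambda_a$ in the $p_{bl}$, and degree $d-\lambda_b$ in the $p_{al}$. It exists exactly when all these numbers lie in $\mathbb N$, which is the stated criterion. ∎

### C.2 Proof of Theorem 3

Let $f\in\mathcal M(0)$. The function $\Box_{12}\Box_{34}f\in\mathcal N$ has spins $(\frac12,\frac12,\frac12,\frac12,0,\dots,0)$. These satisfy none of (A), (B), (C), so it vanishes. Together with (12), this gives the following relations on $\mathcal M(0)$:

$$
\Omega_e\Omega_{e'}=0\quad(e,e'\text{ disjoint}),\qquad\sum_{b\ne a}\Omega_{ab}=0 .
$$

The second relation implies that $\Omega_e$ equals the sum of the $\Omega_{e'}$ disjoint from $e$. Hence $\Omega_e^2=0$. We also get

$$
\Omega_{ab}(\Omega_{ac}+\Omega_{bc})=(\Omega_{ac}+\Omega_{bc})\Omega_{ab}=0 .
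$$

So $T_{abc}=\Omega_{ab}\Omega_{ac}$ is totally antisymmetric, and $\sum_cT_{abc}=0$.

Any edge $e$ equals, or is disjoint from, some side of the triangle $abc$. By antisymmetry that side can be taken as the first factor of $T_{abc}$, so $\Omega_eT_{abc}=0$. The algebra generated by the $\Omega_e$ is therefore spanned by $1$, by $n(n-3)/2$ linear terms, and by the $T_{abc}$ with $a<b<c<n$.

By (12), $E_{ab}f=\sum_{c\neq b}(p_{ac}/p_{bc})\,\Omega_{bc}f$, and the vector fields $E_{ab}$ span the tangent space at $u^0$. So the functions $Xf$, with $X$ in this algebra, obey a closed first-order linear system. Their values at $u^0$ determine $f$. This gives the upper bound on the dimension.

The listed functions solve (3), because $\Omega_{al}$ annihilates a spin zero function independent of $u_l$. The constant and the logarithms are independent and are annihilated by all $T_{abc}$. By (11), $T_{abc}$ with $a<b<c<n$ gives a non-zero constant on the dilogarithm of the points $a,b,c,n$, and zero on the other listed dilogarithms. The bound is therefore attained. ∎

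### C.3 Proof of Theorem 4

Take $ab=12$. Let $T$ be the monodromy along any small loop around $x_1=x_2$, and put $\Theta=E_{11}+E_{22}-D$. We claim that on $\mathcal N$

$$
(T-1)(T-e^{2\pi i\Theta})=0. \tag{17}
$$

A star or triangle either does not contain $p_{12}$, or contains it with exponent $\Theta$. So (17) holds for these families.

For the Euler integrals with generic $\alpha$, use the double loops around $x_b,x_{b+1}$ with $3\le b<n$, and the one around $x_1,x_2$. The first $n-3$ integrals are holomorphic at $x_1=x_2$, where they become independent Euler integrals for $n-1$ points. The last is $x_{12}^{\alpha_1+\alpha_2+1}$ times a holomorphic function. Together they form a basis, so (17) holds for generic $\alpha$, and by continuity for all $\alpha$.

Relation (17) is preserved by differentiating in the exponents. It is also preserved by multiplying by the $p_{ab}$, which shift $\Theta$ by integers. Theorem 1 now proves the claim.

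On $\mathcal M(j)$ we have $\Theta=\sum_cj_c-2j_1-2j_2$. All seeds have at most power growth at $x_1=x_2$, since (15) gives a first-order system with a simple pole there. Part 1 follows.

For part 2, use $y=x_{12}$ and $x_2$ as coordinates. Then (4) becomes

$$
\Omega_{12}=c(y\partial_y)+y\,(y\partial_y-\lambda_1)\,\partial_{x_2},\qquad c(s)=s(\lambda_1+\lambda_2+1-s)-\tfrac12\lambda_1\lambda_2 .
$$

On series of the form in part 1, the operator $\nu=\partial/\partial\ln y$ commutes with $\Omega_{12}$ and satisfies $\nu^2=0$.

Let $f$ be a generalised eigenvector with eigenvalue $\mu$. Let $s_1,s_2$ be the roots of $c(s)=\mu$, with $\mathrm{Re}\,s_1\le\mathrm{Re}\,s_2$. In each class modulo $\mathbb Z$, the lowest exponent of such a vector must be one of these roots. On the corresponding term, $\Omega_{12}-\mu$ acts as $c'(s_i)\nu$.

So $\Omega_{12}-\mu-c'(s_1)\nu$ removes the term with exponent $s_1$. The operator $\Omega_{12}-\mu-c'(s_2)\nu$ then removes the term with exponent $s_2$, and the result is zero. Since $c'(s_1)=-c'(s_2)$ and $\nu^2=0$, the product of these two operators is $(\Omega_{12}-\mu)^2$. ∎

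### C.4 Proof of Corollary 2

Let all $\mathrm{Re}\,j_a>0$. Then (C) fails, and so does the criterion of Theorem 2. Logarithms therefore require (A), which now means $\sum j_a=1$. By Theorem 4 they also require $2j_a+2j_b\in\mathbb Z$, which now means $j_a+j_b=\frac12$.

Conversely, suppose $\sum j_a=1$ and $j_1+j_2=\frac12$. Then every $\mathrm{Re}\,j_a<\frac12$, so the integral

$$
\int_{x_2}^{x_3}\prod_a(x_a-y)^{-2j_a}\,dy
$$

converges. It defines an ordinary element of $\mathcal H$, and it grows like $\ln x_{12}$ as $x_1\to x_2$.

If all $\mathrm{Re}\,j_a\ge\frac12$, then (A) fails too, and (B) can hold for at most one point, say $a=1$. By Theorem 2, the solutions correspond to the homogeneous polynomials of degree $m$ in $w_3,\dots,w_n$. These form a space of dimension $\binom{m+n-3}{n-3}$. ∎
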